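\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}

\title[Antisymmetric maps and orthogonal geodesic chords]{Antisymmetric maps on pairs of points and orthogonal geodesic chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, finite dimensional proof of a theorem of Giamb\`o, Giannoni and Piccione: a generic regular and non-focal metric on the $(m+1)$-ball has at least $m+1$ orthogonal geodesic chords. The proof combines a parity argument with a projected gradient step on geodesic polygons. It uses no second variation and no perturbation of the metric, and it applies to every regular metric.
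\end{abstract}

\maketitle

\section{Introduction}

By the Borsuk--Ulam theorem, $m$ odd equations on the sphere $\mathbb S^m$ always have a common solution. Facts of this kind are a way of counting the critical points of a symmetric function: one shows that each critical value can be avoided by imposing one odd equation, and that $m$ equations cannot avoid them all. In this note we count the orthogonal geodesic chords of a ball in this way. The symmetry is the exchange of the two ends of a chord.

Throughout, $m\ge1$, $B$ is the closed unit ball of $\R^{m+1}$, and $S=\partial B$. The Euclidean product and norm are written $v\cdot w$ and $|v|$.

\subsection{Antisymmetric maps}
\begin{defin}
A map $G:S\times S\to\R^m$ is \emph{antisymmetric} if $G(q,p)=-G(p,q)$ for all $p,q\in S$.
\end{defin}

All the topology that we need is in the next statement.

\begin{teoA}
Let $G:S\times S\to\R^m$ be continuous and antisymmetric, and let $h_t:S\times S\to S$, $t\in[0,1]$, be a homotopy with $h_0(p,q)=p$. Then there is a pair $(p,q)$ such that
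\[
G(p,q)=0\qquad\text{and}\qquad h_1(p,q)=-h_1(q,p).
\]
\end{teoA}

\begin{proof}
Let $e$ be the last vector of the standard basis, and let $\pi:\R^{m+1}\to\R^m$ delete the last coordinate. Define $F:S\times S\times[0,1]^2\to\R^{m+1}\times\R^m$ by
\[
F(p,q,\lambda,t)=\big(\lambda h_t(p,q)+(1-\lambda)h_t(q,p),\ tG(p,q)+(1-t)\pi(p-q)\big).
\]
The involution $\sigma(p,q,\lambda,t)=(q,p,1-\lambda,t)$ preserves the first component of $F$ and changes the sign of the second. At a zero of $F$ we have $\lambda=\frac12$ and $h_t(p,q)=-h_t(q,p)$, hence $p\ne q$. So, if the statement is false, $F$ has no zero on the compact set
\[
Y=\{p=q\}\cup\{\lambda=0\}\cup\{\lambda=1\}\cup\{t=1\}.
\]
At $t=0$, the map is $F_0(p,q,\lambda)=\big(\lambda p+(1-\lambda)q,\pi(p-q)\big)$. Its only zeros are $(e,-e,\frac12)$ and $(-e,e,\frac12)$. They are nondegenerate, since the differential there is $(\xi,\eta,\mu)\mapsto\big(\frac12(\xi+\eta)\pm2\mu e,\pi(\xi-\eta)\big)$, with $\xi,\eta\perp e$.

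As $F-F_0$ vanishes at $t=0$, the Weierstrass theorem approximates it uniformly by maps $tW$ with $W$ polynomial. By averaging, we may give $W$ the same symmetry as $F$. For $b\in\R^{m+1}$ and a linear map $A:\R^{m+1}\to\R^m$, the map
\[
\widetilde F=F_0+tW+t\big(b,A(p-q)\big)
\]
has this symmetry too. If the approximation is close and $(b,A)$ is small, $\widetilde F$ has no zero on $Y$. Off $Y\cup\{t=0\}$, the derivative of $\widetilde F$ with respect to $(b,A)$ is onto. By Sard's theorem in parametric form \cite[Ch.~2, \S3]{GP}, we can therefore choose $(b,A)$ so that $0$ is also a regular value of $\widetilde F$ there.

Then $\widetilde F^{-1}(0)$ is a compact $1$-manifold whose boundary consists of the two zeros of $F_0$. These must be the ends of one arc. The involution $\sigma$ maps this arc to itself and exchanges its ends, so it fixes a point of the arc. Such a point has $p=q$ and lies in $Y$, a contradiction.
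\end{proof}

\begin{rem}
This is an adaptation of the homotopy proof of the Borsuk--Ulam theorem of Meyerson and Wright \cite{MW} and B\'ar\'any \cite{Bar}. Theorem~A plays the part of the relative category estimate for the space of chords that is attributed to Fadell and Husseini in \cite{CGGP}.
\end{rem}

\subsection{Orthogonal geodesic chords}
Let $g$ be a Riemannian metric on $B$, of class $C^2$ at least. For $p\in S$, let $\nu_p$ be the inward $g$-unit normal, and let $\gamma_p$ be the geodesic with $\dot\gamma_p(0)=\nu_p$. Consider an arc $\gamma_p|_{[0,t]}$, $t>0$, which lies in $B$ and ends on $S$. It is an \emph{orthogonal geodesic chord} (OGC) if it meets $S$ only at its ends and $\dot\gamma_p(t)$ is $g$-orthogonal to $S$. It is an \emph{orthogonal-tangent chord} (O--T chord) if $\dot\gamma_p(t)$ is tangent to $S$. Two OGC's are \emph{distinct} if their images differ.

In \cite{GGP16}, a metric is called \emph{regular} if each $\gamma_p$ crosses the ball and reaches $S$ transversally at a time $s_g(p)$, which then depends smoothly on $p$. It is called \emph{non-focal} if no focal point of $S$ along these geodesics lies on $S$. The main result of that paper, \cite[Theorem~B]{GGP16}, gives $m+1$ distinct OGC's for a generic regular and non-focal metric. Such metrics have no O--T chords (see Corollary~\ref{cor:source}), so that result is contained in the following one.

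\begin{teoB}
If $(B,g)$ has no O--T chords, then it has at least $m+1$ distinct OGC's. More precisely, either there are infinitely many OGC's, or there are $m+1$ of pairwise different lengths.
\end{teoB}

The bound $m+1$ goes back to Lusternik and Schnirelmann \cite{LS} for convex bodies (see \cite{Li} for a recent proof), and to Bos \cite{Bos} for convex Riemannian balls. Under the hypothesis of Theorem~B it is due to Giamb\`o, Giannoni and Piccione \cite{GGP18}, who also allow manifolds that are only homeomorphic to a ball. A Finsler version is in \cite{Cor}. Our contribution is the proof.

The argument of \cite{GGP16} shows that $s_g$ is generically a Morse function whose critical points are paired with equal indices. It relies on two Morse index theorems, on the stability of the number of focal points, on the Morse relations, and on the bumpy metric theorem of \cite{BG}. The argument of \cite{GGP18} takes place in a non-smooth space of $H^1$-curves. It relies on a regularity theorem for geodesics with obstacle, on a Palais--Smale condition, on weak slope theory, and on relative category. None of these is used here. Apart from Theorem~A, we need only short minimizing geodesics, the first variation formula, Taylor's formula and compactness.

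From \cite{GGP18} we take the idea of treating $S$ as an obstacle, and of using the absence of O--T chords to rule out contact with it. That paper also remarks that one could shorten curves by means of geodesics with obstacle. The simplification here is to constrain only the \emph{vertices} of a geodesic polygon, leaving its sides free to exit the ball. The constraint is then a product of Euclidean balls and spheres, and the whole deformation is one explicit formula.

\subsection{Brake orbits of Lagrangian systems}
Let $V$ be a smooth potential on a smooth Riemannian manifold $(\mathfrak M,\mathfrak g)$ of dimension $m+1$, and let $H$ be a regular value of $V$ with $\{V\le H\}$ compact. A \emph{brake orbit} of energy $H$ is a solution of $\frac{\mathrm D}{\mathrm dt}\dot x=-\nabla V(x)$ that oscillates between two rest points on $\{V=H\}$. Seifert \cite{Sei} conjectured that there are at least $m+1$ of them when $\{V\le H\}$ is a ball. A proof of the full conjecture is presented in the preprint \cite{GGP20}.

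Give $\{V<H\}$ the metric $(H-V)\mathfrak g$, and let $M_\varepsilon$ be the set of points at distance at least $\varepsilon$ from $\{V=H\}$. By \cite{GGP05}, for small $\varepsilon>0$ each OGC of $M_\varepsilon$ extends to the trajectory of a brake orbit of energy $H$, and distinct OGC's give distinct trajectories. Theorem~B thus recovers the application to brake orbits made in \cite{GGP16,GGP18}.

\begin{corC}
If, for such an $\varepsilon$, the manifold $M_\varepsilon$ is diffeomorphic to $B$ and has no O--T chords, then there are at least $m+1$ distinct brake orbits of energy $H$.\qed
\end{corC}

\section{A discrete variational theory for OGC's}

Assume that $(B,g)$ has no O--T chords. Extend $g$ to a metric on $\R^{m+1}$ that is Euclidean outside a compact set, and denote its norm, distance and exponential map by $\|\cdot\|$, $d$ and $\exp$. Fix $L>0$ such that $\|v\|\le\frac L2|v|$ for all vectors $v$ based at points of $B$.

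For $q\in S$, the linear forms $v\mapsto q\cdot v$ and $v\mapsto g(\nu_q,v)$ both have kernel $T_qS$, and they have opposite signs at $\nu_q$. Hence
\begin{equation}\label{eq:kappa}
q\cdot v=-\kappa(q)\,g(\nu_q,v)
\end{equation}
for a continuous function $\kappa>0$ on $S$.

\begin{lem}\label{lem:cone}
There are $\theta\in\left]0,1\right]$ and $\delta>0$ such that the convex cones
\[
C_q=\big\{v:\ g(\nu_q,v)\le-\theta\|v\|\big\},\qquad q\in S,
\]
which contain $-\nu_q$, have the following properties.
\begin{itemize}
\item[(a)] If $0<t\le L$, $\gamma_p([0,t])\subset B$ and $q=\gamma_p(t)\in S$, then $\dot\gamma_p(t)\in C_q$.
\item[(b)] If $v\in C_q$ and $0<\|v\|\le\delta$, then $\exp_q v\notin B$.
\end{itemize}
\end{lem}

\begin{proof}
The pairs $(p,t)\in S\times[0,L]$ with $\gamma_p([0,t])\subset B$ and $\gamma_p(t)\in S$ form a compact set. On this set $|g(\nu,\dot\gamma_p(t))|$ does not vanish, because there are no O--T chords; let $\theta$ be its minimum. For $t>0$ the geodesic arrives from within $B$, so $g(\nu,\dot\gamma_p(t))$ is negative. This gives (a). For $v\in C_q$, formula \eqref{eq:kappa} yields, uniformly in $q$,
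\[
|\exp_qv|^2=1+2\,q\cdot v+O(\|v\|^2)\ge1+2\theta(\min\kappa)\|v\|+O(\|v\|^2),
\]
and (b) follows.
\end{proof}

We take $\delta$ so small that any two points at distance less than $2\delta$ are joined by a unique minimizing geodesic, and that $d^2$ is of class $C^2$ on such pairs.\footnote{A $C^2$ metric suffices: the end velocities of a short minimizing geodesic are $C^1$ functions of its endpoints, and they give the first derivatives of $d^2$.} Fix an integer $k\ge2$ with $L/\sqrt k\le\delta$. For a \emph{polygon} $x=(x_0,\dots,x_k)\in(\R^{m+1})^{k+1}$, set
\[
E(x)=k\sum_{i=0}^{k-1}d(x_i,x_{i+1})^2,\qquad Rx=(x_k,\dots,x_0).
\]
Let
\[
P=S\times B\times\dots\times B\times S,\qquad X=\{x\in P:\ E(x)\le L^2\}.
\]
The set $X$ is compact and $R$-invariant. For $x\in X$, each side has length $d(x_i,x_{i+1})\le\delta$, so $E$ is of class $C^2$ near $X$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:length}
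d(x_0,x_k)\le\sum_{i=0}^{k-1}d(x_i,x_{i+1})\le\sqrt{E(x)}\le L.
\end{equation}

Let $\nabla E$ be the \emph{Euclidean} gradient of $E$, and let $\Pi$ be the Euclidean nearest point projection onto $P$. Thus $\Pi$ replaces $z_i$ by $z_i/|z_i|$ for $i=0,k$, and by $z_i/\max\{1,|z_i|\}$ for $0<i<k$. We deform $X$ by the map
\[
\Psi_\tau(x)=\Pi\big(x-\tau\nabla E(x)\big).
\]
This is the gradient projection step of Goldstein \cite{Gol} and of Levitin and Polyak \cite{LP}, applied to Morse's broken geodesics \cite[\S16]{Mil}. The next estimate is the usual one for that method.

\begin{lem}\label{lem:short}
There is $\tau_0>0$ such that $(\tau,x)\mapsto\Psi_\tau(x)$ is a continuous map from $[0,\tau_0]\times X$ to $X$, with $\Psi_0=\mathrm{id}$, $\Psi_\tau\circ R=R\circ\Psi_\tau$, and
\begin{equation}\label{eq:descent}
E\big(\Psi_\tau(x)\big)\le E(x)-|\Psi_\tau(x)-x|^2.
\end{equation}
\end{lem}

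\begin{proof}
For small $\tau$, the first and last vertices of $z=x-\tau\nabla E(x)$ are nonzero, so $y=\Pi(z)$ is defined and continuous in $(\tau,x)$. The symmetry holds because $R$ is a linear isometry that preserves $P$ and $E$. Since $x\in P$, we have $|y-z|\le|x-z|$. This gives $|y-x|\le2\tau|\nabla E(x)|$ and, after squaring,
\[
|y-x|^2+2\tau\,\nabla E(x)\cdot(y-x)\le0.
\]
By Taylor's formula there is a constant $c$ such that, for all $x\in X$ and all small $\tau>0$,
\[
E(y)-E(x)\le\nabla E(x)\cdot(y-x)+c|y-x|^2\le\Big(c-\frac1{2\tau}\Big)|y-x|^2.
\]
For $\tau$ small this is \eqref{eq:descent}, and it shows that $y\in X$.
\end{proof}

From now on, $\Psi=\Psi_{\tau_0}$. The geometric point of the proof is that, at a fixed point of $\Psi$, the obstacle can only turn the polygon \emph{outwards}. A polygon that hits $S$ transversally therefore cannot continue.

\begin{prop}\label{prop:fixed}
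Let $x\in X$ be a fixed point of $\Psi$. Then either $E(x)=0$, or $x_0$ and $x_k$ are the ends of an OGC of length $\sqrt{E(x)}$.
\end{prop}

\begin{proof}
Parameterize each side of $x$ as a geodesic on $[0,1]$. Let $u_i$ and $v_i$ be the incoming and outgoing velocities at $x_i$, with $u_0=v_k=0$. The first variation formula reads
\[
\mathrm dE_x(\xi)=2k\sum_{i=0}^k g(u_i-v_i,\xi_i).
\]
Since $\Psi(x)=x$, the $i$-th component of $\nabla E(x)$ vanishes if $x_i\notin S$. If $x_i\in S$, it is a multiple of $x_i$, with a nonpositive coefficient when $0<i<k$. By \eqref{eq:kappa}, this means that $v_0$ and $u_k$ are $g$-orthogonal to $S$, and that for $0<i<k$
\begin{equation}\label{eq:corner}
v_i=u_i\ \text{ if }x_i\notin S,\qquad v_i=u_i-\lambda_i\nu_{x_i}\ \text{ with }\lambda_i\ge0\ \text{ if }x_i\in S.
\end{equation}
We claim that
\begin{equation}\label{eq:stop}
0<i<k,\quad x_i\in S,\quad u_i\in C_{x_i}\qquad\Longrightarrow\qquad u_i=v_i=0.
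\end{equation}
Indeed, $v_i$ lies in the convex cone $C_{x_i}$ by \eqref{eq:corner}. As $\|v_i\|\le\delta$ and $\exp_{x_i}v_i=x_{i+1}\in B$, Lemma~\ref{lem:cone}(b) forces $v_i=0$. Then $u_i=\lambda_i\nu_{x_i}$, which belongs to $C_{x_i}$ only if $\lambda_i=0$.

If $v_0=0$, then \eqref{eq:stop} shows inductively that all the vertices coincide, and $E(x)=0$.

Otherwise $v_0=a\nu_p$, where $p=x_0$ and $0<|a|\le\delta$. Since $x_1\in B$, Lemma~\ref{lem:cone}(b) gives $a>0$. Let $i\ge1$ be the first index with $x_i\in S$. By \eqref{eq:corner}, the polygon has no corner before $x_i$, so
\[
x_j=\gamma_p(ja)\quad(0\le j\le i),\qquad u_i=a\,\dot\gamma_p(ia),
\]
and $ia\le L$ by \eqref{eq:length}. Let $t\in\left]0,ia\right]$ be the first time at which $\gamma_p$ returns to $S$. By Lemma~\ref{lem:cone}, we have $\dot\gamma_p(t)\in C_{\gamma_p(t)}$, and $\gamma_p$ is outside $B$ on $\left]t,t+\delta\right]$. If $t<ia$, this interval contains some $ja$ with $j\le i$, contrary to $x_j\in B$. Hence $t=ia$, and $u_i$ is a nonzero vector of $C_{x_i}$. Now \eqref{eq:stop} forces $i=k$. As $u_k$ is orthogonal to $S$, the arc $\gamma_p|_{[0,ka]}$ is an OGC, and $E(x)=(ka)^2$.
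\end{proof}

By \eqref{eq:descent}, for each $x\in X$ the sequence $E(\Psi^Nx)$ is nonincreasing. Let $E_\infty(x)$ be its limit.

\begin{cor}\label{cor:limit}
\begin{itemize}
\item[(a)] $E_\infty(x)$ is either $0$ or the squared length of an OGC.
\item[(b)] If $E_\infty<c$ on a compact set $K\subset X$, then $E\circ\Psi^N<c$ on $K$ for some $N$.
\end{itemize}
\end{cor}

\begin{proof}
A cluster point $y$ of the orbit of $x$ satisfies $E(y)=E(\Psi y)=E_\infty(x)$. By \eqref{eq:descent} it is a fixed point, and Proposition~\ref{prop:fixed} gives (a). For (b), the open sets $\{E\circ\Psi^N<c\}$ increase with $N$ and cover $K$.
\end{proof}

\section{Proof of Theorem B. The role of the hypotheses}

\subsection{Counting the chords}
Suppose, for a contradiction, that there are finitely many OGC's and that they have at most $m$ different lengths. Choose numbers
\[
e_1>\dots>e_m>e_{m+1}=0
\]
that include all the squared lengths. By Corollary~\ref{cor:limit}(a), $E_\infty$ takes its values among the $e_i$.

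The two ends of an OGC are different points. Indeed, if $\gamma_p|_{[0,t]}$ were an OGC ending at $p$, then $\dot\gamma_p(t)=-\nu_p$; hence $\gamma_p(t-s)=\gamma_p(s)$ for all $s$, and $\dot\gamma_p(t/2)=0$, which is absurd. So we can choose $w\in\R^{m+1}$ such that $w\cdot(q-p)\ne0$ for each of the finitely many pairs of ends $p,q$. Put
\[
\ell(x)=w\cdot(x_k-x_0).
\]
Then $\ell\circ R=-\ell$. By Proposition~\ref{prop:fixed}, $\ell$ does not vanish at any fixed point of $\Psi$ with $E>0$.

\smallskip
\noindent\emph{Step 1: each length is avoided by one equation.}
We construct integers $N_1,\dots,N_m$ such that $E_\infty\le e_i$ on the compact set
\[
K_i=\big\{x\in X:\ \ell(\Psi^{N_j}x)=0\text{ for all }j<i\big\},\qquad i=1,\dots,m+1.
\]
This holds for $K_1=X$. Suppose that it holds for some $i\le m$. The compact set $\{y\in X:\ell(y)=0,\ E(y)\ge e_i\}$ contains no fixed point, so by \eqref{eq:descent} there is $\varepsilon>0$ with $E-E\circ\Psi\ge\varepsilon$ on it. By Corollary~\ref{cor:limit}(b), choose $N_i$ with $E\circ\Psi^{N_i}<e_i+\varepsilon$ on $K_i$. For $x\in K_{i+1}$, the polygon $y=\Psi^{N_i}x$ has $\ell(y)=0$ and $E(y)<e_i+\varepsilon$. Therefore either $E(y)<e_i$ or $E(\Psi y)<e_i$. In both cases $E_\infty(x)<e_i$, that is, $E_\infty(x)\le e_{i+1}$.

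In particular $E_\infty=0$ on $K_{m+1}$. Let $\rho=\min_{p\in S}d(p,-p)>0$. By Corollary~\ref{cor:limit}(b) and \eqref{eq:length}, there is $N$ such that
\begin{equation}\label{eq:small}
\text{for every $x\in K_{m+1}$, the ends of $\Psi^Nx$ are at distance less than $\rho$.}
\end{equation}

\smallskip
\noindent\emph{Step 2: $m$ equations are not enough.}
For $p,q\in S$, let $c(p,q)$ be the polygon with vertices $p+\frac ik(q-p)$, $i=0,\dots,k$. By the choice of $L$, its sides have length at most $L/k$, so $c(p,q)\in X$. Moreover $c(q,p)=R\,c(p,q)$. Define
\begin{align*}
G(p,q)&=\Big(\ell\big(\Psi^{N_1}c(p,q)\big),\dots,\ell\big(\Psi^{N_m}c(p,q)\big)\Big),\\
h_t(p,q)&=\text{the first vertex of }(\Psi_{t\tau_0})^N\,c(p,q).
\end{align*}
By Lemma~\ref{lem:short}, these maps satisfy the hypotheses of Theorem~A, and $h_1(q,p)$ is the last vertex of $\Psi^Nc(p,q)$. Theorem~A thus provides a polygon $x=c(p,q)\in K_{m+1}$ such that the ends of $\Psi^Nx$ are antipodal. This contradicts \eqref{eq:small}, and Theorem~B is proved.\qed

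\subsection{Regular and non-focal metrics}
It remains to deduce the theorem of \cite{GGP16}. We obtain it with no exceptional set of metrics.

\begin{cor}\label{cor:source}
Every regular and non-focal metric on $B$ has at least $m+1$ distinct OGC's.
\end{cor}

\begin{proof}
By Theorem~B, it suffices to exclude O--T chords. The geodesic $\gamma_p$ leaves $B$ transversally at time $s_g(p)$, so an O--T chord $\gamma_p|_{[0,t]}$ would have $0<t<s_g(p)$. As $s_g$ is continuous, the map $(p',t')\mapsto\gamma_{p'}(t')$ would send a neighborhood of $(p,t)$ into $B$. But $\gamma_p(t)\in S$ is not a focal point, so this map is a local diffeomorphism at $(p,t)$, and the image of that neighborhood contains points outside $B$. This is a contradiction.
\end{proof}

\begin{rem}
If $s_g(p)$ is understood as the \emph{first} return time of $\gamma_p$ to $S$, as is natural, regularity alone excludes O--T chords. The non-focal assumption can then be dropped as well.
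\end{rem}

\begin{rem}
The absence of O--T chords was used only in Lemma~\ref{lem:cone}(a). Some such hypothesis is necessary, since Bos \cite{Bos} found a non-convex planar disk without OGC's. The number $m+1$ cannot be increased: in a solid Euclidean ellipsoid with axes of different lengths, the only OGC's are the axes.
\end{rem}

\end{document}
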